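# A short proof of Segura's trigonometric bounds for modified Bessel functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segura proved that $I_{\nu-1}I_{\nu+1}/I_\nu^2$ increases, that $K_{\nu-1}K_{\nu+1}/K_\nu^2$ decreases, and that $xI_\nu'/I_\nu$ and $xK_\nu'/K_\nu$ are bounded by the extreme roots of a cubic. We derive the whole theorem from one identity. If $y$ is either function and $W$ is its double ratio, then
$$(x^3y^2W')'=2x^3y^2(1-W)^2 .$$
The identity comes from differentiating the Riccati equation twice. It also determines, for every $\nu\ge0$, which other solutions of the modified Bessel equation have a monotone double ratio.

## 1. The theorem and its earlier proofs

Throughout, $x>0$, and $\nu\ge0$ unless stated otherwise. For a nonzero real solution $y$ of
$$x^2y''+xy'=(x^2+\nu^2)y, \tag{1}$$
define, away from the zeros of $y$,
$$\psi=\frac{xy'}{y},\qquad W=\frac{\psi^2-\nu^2}{x^2}.$$
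Subscripts $I$ and $K$ indicate the choices $y=I_\nu$ and $y=K_\nu$. The recurrences [4, 10.29.2] read
$$\psi_I\pm\nu=\frac{xI_{\nu\mp1}}{I_\nu},\qquad \psi_K\pm\nu=-\frac{xK_{\nu\mp1}}{K_\nu}, \tag{2}$$
so
$$W_I=\frac{I_{\nu-1}I_{\nu+1}}{I_\nu^2},\qquad W_K=\frac{K_{\nu-1}K_{\nu+1}}{K_\nu^2}.$$
Let $\lambda_-(x)$ and $\lambda_+(x)$ be the smallest and largest real roots of
$$p(\lambda)=(\lambda+1)(\lambda^2-\nu^2)-x^2\lambda=\lambda^3+\lambda^2-(\nu^2+x^2)\lambda-\nu^2 .$$

The main theorem of [9] is the following. We use the numbering of the arXiv version.

**Theorem 1** (Segura [9, Theorem 6]). *For $\nu\ge0$ and $x>0$,*
$$W_I'>0,\qquad \psi_I'>0,\qquad \nu<\psi_I<\lambda_+,\qquad 0<W_I<\frac{\lambda_+^2-\nu^2}{x^2},$$
$$W_K'<0,\qquad \psi_K'<0,\qquad \lambda_-<\psi_K<-\nu,\qquad 0<W_K<\frac{\lambda_-^2-\nu^2}{x^2}.$$

### Earlier proofs

The difficulty lies in the sign of $W'$. I know of three earlier ways to obtain it.

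1. **Nullclines.** Segura [9] found the relation $x^3W'=-2p(\psi)$ and studied its three nullclines. His Lemmas 3–5 locate and order them and prove that they are monotone, using asymptotic expansions and an elimination between two cubics. A non-crossing argument then gives the theorem. His later survey [10] describes the same method.

2. **Series and integrals for products.** Yang and Zheng had earlier proved monotonicity for more general double ratios. They used integral representations for $K$ in [13] and power series for $I$ in [14].

3. **Spectral representations.** The sign can be read from the formulas behind Baricz's Turán inequalities [1]:
$$1-W_I=\sum_{n\ge1}\frac{4j_{\nu,n}^2}{(x^2+j_{\nu,n}^2)^2},\qquad W_K-1=\frac8{\pi^2}\int_0^\infty\frac{t\,dt}{(x^2+t^2)^2\,(J_\nu(t)^2+Y_\nu(t)^2)} .$$
Here the work is in the formulas themselves. The first needs the Hadamard product of $J_\nu$ and the reality of its zeros $j_{\nu,n}$; see [8] for a recent use of this approach. The second needs the Grosswald–Ismail representation [6, 7], which rests on complex inversion and information about the complex zeros of $K_\nu$.

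### What is new

The contribution is the proof in Section 2. It treats $I_\nu$ and $K_\nu$ together, using two differentiations and the nonnegativity of a square. It needs no representation theorem, complex analysis, comparison principle, or study of the roots as functions of $x$. No result of [9] is assumed.

Sections 3 and 4 prove the other theorems and corollaries listed under "Main results" in [9, §3.2]. Proposition 4 extends Segura's uniqueness theorem for $\nu\ge1$ to a classification for all $\nu\ge0$.

The cubic and relation (5) below are Segura's. Differentiating the Riccati equation to prove Bessel inequalities goes back at least to Gronwall [5]; see [2]. Identity (6) is a higher-order analogue of Lommel's classical integral $(x^2y^2(1-W))'=2xy^2$, cf. [3, §5.11]. Segura and Suzuki [12] recently treated the product $I_\nu K_\nu$ by applying a maximum principle to other second-order equations with a square on the right. I have not found (6) in the literature.

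## 2. Proof of Theorem 1

Besides (1) and (2), we use only positivity and leading-order behaviour [4, §§10.25, 10.27, 10.30, 10.32]:

* $I_\mu>0$ for $\mu\ge-1$, and $K_\mu>0$ for all real $\mu$.
* $I_\mu\sim(x/2)^\mu/\Gamma(\mu+1)$ as $x\to0$, for $\mu>-1$.
* $I_\mu\sim e^x/\sqrt{2\pi x}$ and $K_\mu\sim e^{-x}\sqrt{\pi/(2x)}$ as $x\to\infty$.

**Step 1: the identity.** Let $y$ be any positive solution of (1). Then $x\psi'=x^2+\nu^2-\psi^2$, that is,
$$\psi'=x(1-W). \tag{3}$$
Differentiating $x^2W=\psi^2-\nu^2$ and using (3) gives
$$xW'+2W=2\psi(1-W), \tag{4}$$
or, after multiplication by $x^2$,
$$x^3W'=-2p(\psi). \tag{5}$$
Differentiating (4) and using (3) again gives
$$xW''+(3+2\psi)W'=2x(1-W)^2 .$$
Multiply by $x^2y^2$. Since $(x^3y^2)'=x^2y^2(3+2\psi)$, we obtain
$$\boxed{(x^3y^2W')'=2x^3y^2(1-W)^2 .} \tag{6}$$
By (4), $W$ cannot equal $1$ throughout an interval. Hence the function
$$F:=x^3y^2W'=-2y^2p(\psi)$$
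is strictly increasing on $(0,\infty)$.

**Step 2: the sign of $F$.** For $y=I_\nu$, (2) gives $\psi=\nu+O(x^2)$ as $x\to0$. Thus $p(\psi)=O(x^2)$ and $F(0^+)=0$, so $F>0$.

For $y=K_\nu$, (2) gives $\psi=O(x)$ as $x\to\infty$, while $y$ decays exponentially. Thus $F(\infty)=0$, so $F<0$.

The two expressions for $F$ now give
$$W_I'>0>W_K',\qquad p(\psi_I)<0<p(\psi_K). \tag{7}$$

**Step 3: the remaining assertions.** Both $W_I$ and $W_K$ tend to $1$ at infinity, so $W_I<1<W_K$. By (3), $\psi_I'>0>\psi_K'$.

Since $p$ is a monic cubic, (7) shows that it has a root above $\psi_I$ and a root below $\psi_K$. Together with (2) and positivity, this gives
$$\lambda_-<\psi_K<-\nu\le0\le\nu<\psi_I<\lambda_+ .$$
Squaring gives the bounds for $W_I$ and $W_K$. ∎

## 3. The trigonometric form

Put
$$g=\sqrt{3(\nu^2+x^2)+1},\qquad h=9\nu^2-\tfrac92x^2-1,\qquad \theta=\tfrac13\arccos(h/g^3).$$

**Corollary 2** ([9, Corollaries 1 and 2, Theorem 8]). *For $\nu\ge0$ and $x>0$,*
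$$\frac{I_{\nu-1}}{I_\nu}<\frac{2g}{3x}\cos\theta+\frac{\nu-1/3}{x},\qquad \frac{K_{\nu-1}}{K_\nu}<\frac{2g}{3x}\cos\Big(\theta-\frac\pi3\Big)-\frac{\nu-1/3}{x},$$
$$I_\nu K_\nu>\frac{\sqrt3}{2g\sin(\theta+\pi/3)}\ge\frac1{2\sqrt{x^2+\nu^2+1/3}} .$$

*Proof.* By (7) and $\psi_K<\psi_I$, the cubic has three distinct real roots. Viète's substitution gives
$$27\,p\Big(\frac{2gc-1}{3}\Big)=2g^3(4c^3-3c)-2h .$$
The critical values of $4c^3-3c$ are $\pm1$, so $|h|<g^3$ and $0<\theta<\pi/3$. The roots correspond to $c=\cos\theta$ and $c=\cos(\theta\pm2\pi/3)$. Hence
$$\lambda_+=\frac{2g\cos\theta-1}{3},\qquad \lambda_-=-\frac{2g\cos(\theta-\pi/3)+1}{3}.$$
By (2), the first two inequalities say that $\psi_I<\lambda_+$ and $\psi_K>\lambda_-$. Finally, the Wronskian $x(I_\nu'K_\nu-I_\nu K_\nu')=1$ [4, 10.28.2] gives
$$\frac1{I_\nu K_\nu}=\psi_I-\psi_K<\lambda_+-\lambda_-=\frac{2g}{\sqrt3}\sin\Big(\theta+\frac\pi3\Big)\le\frac{2g}{\sqrt3}.\qquad∎$$

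The constant $1/3$ in the algebraic product bound has since been improved to the optimal $1/5$ by Segura and Suzuki [11, 12].

**Remark.** Integrating (6) gives the exact defects in the cubic inequalities (7):
$$p(\psi_I(x))=-\frac1{I_\nu(x)^2}\int_0^x t^3I_\nu(t)^2(1-W_I(t))^2\,dt,$$
$$p(\psi_K(x))=\frac1{K_\nu(x)^2}\int_x^\infty t^3K_\nu(t)^2(1-W_K(t))^2\,dt .$$
Also, for $y=I_\nu$, Step 2 gives $F=O(x^{2\nu+2})\to0$ whenever $\nu>-1$. Since $K_\nu$ and $p$ are even in $\nu$, both (7) and Corollary 2 hold for all $\nu>-1$.

## 4. Other solutions

This section is not needed for Theorem 1 or Corollary 2. We use in addition that $K_{-\mu}=K_\mu$, that $I_{-1}=I_1$, and that as $x\to0$ [4, §§10.27, 10.30],
$$K_0\sim-\log x,\qquad K_\mu\sim\tfrac12\Gamma(\mu)(x/2)^{-\mu}\quad(\mu>0). \tag{8}$$

Segura also states Theorem 1 for abstract solutions of (5), under sign conditions on $\psi$, $W$ and $W'$ near one endpoint [9, Theorem 5]. The equations depend only on $\nu^2$, so we may take $\nu\ge0$. The next proposition reduces that version to Theorem 1, using only the condition on $\psi$.

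**Proposition 3.** *Let $\psi$ be differentiable on an open interval $J\subset(0,\infty)$, and suppose that $W=(\psi^2-\nu^2)/x^2$ satisfies (5).*

* *(a) If $\inf J=0$ and $\psi>0$ near $0$, then $\psi=\psi_I$ on $J$.*
* *(b) If $\sup J=\infty$ and $\psi<0$ near $\infty$, then $\psi=\psi_K$ on $J$.*

*Proof.* Written out, (5) says
$$\psi\,(x\psi'+\psi^2-x^2-\nu^2)=0 .$$
Let $J_0$ be the maximal subinterval adjacent to the given endpoint on which $\psi\ne0$. On $J_0$, the positive function $y=\exp\int\psi\,dx/x$ solves (1), so $y=aI_\nu+bK_\nu$.

In case (a), $y$ increases, so it is bounded near $0$ and $b=0$. In case (b), $y$ decreases, so it is bounded near $\infty$ and $a=0$. This proves the claim on $J_0$. Neither $\psi_I$ nor $\psi_K$ vanishes on $(0,\infty)$, so continuity forces $J_0=J$. ∎

Up to a constant factor, every nonzero solution of (1) is $K_\nu$ or $I_\nu+\tau K_\nu$ with $\tau\in\mathbb R$. Set
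$$\tau_\nu=\begin{cases}\frac2\pi\sin\pi\nu,&0<\nu<1,\\[2pt] 0,&\nu=0\text{ or }\nu\ge1.\end{cases}$$

**Proposition 4.** *Let $\nu\ge0$ and $y=I_\nu+\tau K_\nu$. Then $W$ is finite and monotone on $(0,\infty)$ if and only if $0\le\tau\le\tau_\nu$.*

For $\nu\ge1$ this is [9, Theorem 7], and our sign-change argument is essentially the one given there. For $0<\nu<1$, sufficiency is stated without proof in the remark following that theorem.

*Proof.* The case $\tau=0$ is in Theorem 1. If $\tau<0$, then $y$ is negative near $0$ and positive near $\infty$. It therefore has a zero, which is simple by uniqueness for (1), and $W$ has a pole there.

Let $\tau>0$, so that $y>0$. By (2),
$$\psi\pm\nu=\frac{xy_\mp}{y},\qquad W=\frac{y_-y_+}{y^2},\qquad\text{where } y_\pm=I_{\nu\pm1}-\tau K_{\nu\pm1}.$$
The leading terms at $0$ and the formula $\Gamma(\nu)\Gamma(1-\nu)=\pi/\sin\pi\nu$ give
$$\frac{y_+}{K_{\nu+1}}\to-\tau,\qquad \frac{y_-}{K_{\nu-1}}\to\tau_\nu-\tau\qquad(x\to0). \tag{9}$$

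If $\tau>\tau_\nu$, both $y_+$ and $y_-$ are negative near $0$ and positive near $\infty$. Then $W$ is positive near both endpoints and vanishes in between, so it is not monotone.

There remains the case $0<\tau\le\tau_\nu$, in which $0<\nu<1$. By (4),
$$F=2x^2y^2\psi-2(1+\psi)\,x^2y_-y_+ .$$
As $x\to0$, (8) and (9) give
$$xy\to0,\qquad \psi\to-\nu,\qquad x^2K_{\nu-1}K_{\nu+1}\to\Gamma(1-\nu)\Gamma(1+\nu).$$
Using (9) once more,
$$F(0^+)=2\,\Gamma(2-\nu)\Gamma(1+\nu)\,\tau(\tau_\nu-\tau)\ge0 .$$
By Step 1, $F$ is strictly increasing. Hence $F>0$ and $W'>0$. ∎
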